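\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\pf}{\noindent{\em Proof. }}
\newcommand{\qed}{\hfill$\Diamond$\par\medskip}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}

\title{On an Eigenbasis for the\\ Quantum Cohomology of Grassmannians\\
and the Formula of Vafa and Intriligator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

The quantum cohomology of a Fano manifold deforms the cup product by
counts of rational curves. It originates in work of Witten and Vafa, and
Ruan and Tian gave it a mathematical foundation \cite{RT}. For
Grassmannians, Vafa \cite{Va} and Intriligator \cite{In} predicted the
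ring and a closed formula for the invariants of every genus. Siebert and
Tian proved both predictions \cite{ST}.

This note gives a simpler proof of these two results. The first is the
following; the second is Theorem~\ref{VI}.

\begin{theorem}\label{main}
Let $0<k<n$, let $S$ be the tautological subbundle on $G={\rm G}(k,n)$,
and put $[\omega]=-\lambda c_1(S)$ and $q=e^{-\lambda}$, with
$\lambda\in\C$. Define polynomials $Y_j$ by
\[
 (1+X_1z+\dots+X_kz^k)(1+Y_1z+Y_2z^2+\cdots)=1 .
\]
Then $X_i\mapsto c_i(S)$ induces an isomorphism
\[
 \C[X_1,\dots,X_k]/(Y_{n-k+1},\dots,Y_{n-1},Y_n+(-1)^kq)
 \;\simeq\;H^*_{[\omega]}(G).
\]
\end{theorem}

The idea is to diagonalize the ring before knowing that the Chern classes
generate it. Counting one line shows that the Chern polynomials $A(t)$,
$B(t)$ of the tautological sub- and quotient bundle have quantum product
$t^n+(-1)^kq$. For each set $I$ of $k$ roots of this polynomial, form the
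quantum product
\[
 b_I=\prod_{\zeta\in I}B(\zeta).
\]
It is annihilated by $A(\zeta)$ for all $\zeta\in I$, so it is a common
eigenvector of the Chern classes. Its leading term is the class of a
point, so its integral is $1$. There are $\binom nk$ such vectors, so they
form a basis. This determines the product and the integral together, and
hence the invariants of all genera. One polynomial division then puts the
answer into the form stated in \cite{ST}.

\medskip
The standard short proof of Theorem~\ref{main} (\cite{ST},
\cite[\S10]{FP}) starts from Borel's presentation of $H^*(G)$, shows that
presentations lift to quantum cohomology, and counts the line. Buch's
proof \cite{Bu} goes through the classical and quantum Pieri formulas.
The formula of Vafa and Intriligator has required a separate argument:
residues on a weighted projective space \cite{ST}, orthogonality of Schur
polynomials at roots of unity \cite{Ri}, a determination of the quantum
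Euler class from the presentation \cite{Ab}, \cite{CMP}, or virtual
localization on Quot schemes \cite{MO}. The proof below keeps the count
of the line and needs none of the other steps. About the ring $H^*(G)$ it
uses only the dimension, the Whitney formula, and the fact that $k$
independent vectors lie in exactly one $k$-plane.

The factorization of $t^n+(-1)^kq$ is due to Witten \cite{Wi} and to
Siebert and Tian. We classify lines by splitting a bundle on $\PP^1$, as
in \cite{Bu}, where this is credited to Kresch. The idempotents of the
ring are known as a consequence of its structure; see \cite{Ri},
\cite{CDG}. The product $b_I$ is modelled on the class of a torus-fixed
point in equivariant cohomology, and Gorbounov and Petrov \cite{GP}
observed, by comparing known presentations, that the quantum ring is a
specialization of the equivariant one. What I have not found in the
literature is the direct use of $b_I$ to prove the presentation and the
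formula.

Chapter~1 recalls the foundations, which are the same as in \cite{ST}.
Chapters~2--4 contain the proof. Chapter~5, which is not needed for
Grassmannians, recovers the results of \cite{ST} on general Fano
manifolds. Two constants in the 1994 preprint of \cite{ST} need
correction; see Remarks~\ref{sign} and~\ref{const}.

\section{Quantum multiplication}

Let $M$ be a Fano manifold, or a positive symplectic manifold, of real
dimension $2N$. By degree we mean half the cohomological degree. Let
$\Phi^g_D$ be the invariant of \cite{RT} that counts maps of class
$D\in H_2(M,\mathbb Z)$ from a fixed pointed Riemann surface of genus $g$,
and put $\Phi^g=\sum_D e^{-[\omega](D)}\Phi^g_D$. The ring
$R=H^*_{[\omega]}(M)$ is the vector space $H^*(M,\C)$ with the product
defined by
\[
 \int(\alpha\beta)\cup\gamma=\Phi^0(\alpha,\beta,\gamma).
\]
Juxtaposition of classes always denotes this product, and $\int$ is
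ordinary integration over $M$. We use two general facts from \cite{RT}.

\begin{itemize}
\item[(Q1)] The product is associative and supercommutative with unit
$1$, and $\int\alpha\beta=\int\alpha\cup\beta$. The contribution of $D$ to
$\alpha\beta$ has degree $\deg\alpha+\deg\beta-c_1(M)(D)$. For $D=0$ it is
$\alpha\cup\beta$, and all other contributions have lower degree.

\item[(Q2)] (Composition laws.) Suppose that $M$ has no odd cohomology,
and let $(\alpha_i)$, $(\alpha^i)$ be dual bases for the Poincar\'e
pairing. Then $\Phi^0(\beta_1,\dots,\beta_s)=\int\beta_1\cdots\beta_s$,
and for $g>0$
\[
 \Phi^g(\beta_1,\dots,\beta_s)
 =\sum_i\Phi^{g-1}(\beta_1,\dots,\beta_s,\alpha_i,\alpha^i).
\]
\end{itemize}

Suppose that a class has been assigned to each variable $X_i$. We write
$\hat F\in R$ for the value of a polynomial $F$ on these classes, computed
with the quantum product. For a monomial $F$, let $\langle F\rangle_g$ be
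$\Phi^g$ applied to the classes of its factors, and extend linearly. Then
(Q2) reads
\begin{equation}\label{glue}
 \langle F\rangle_g=\int\hat F\,h^g,\qquad h=\sum_i\alpha_i\alpha^i .
\end{equation}

On the homogeneous space $G$, Kleiman's transversality theorem makes the
genus zero invariants enumerative \cite[Lemma~14]{FP}. Precisely, let
$Z_1,Z_2,Z_3$ be general translates of subvarieties whose codimensions add
up to $\dim G+nd$. Then the degree $d$ invariant of their classes is the
number of holomorphic maps $\varphi:\PP^1\to G$ of degree $d$ with
$\varphi(0)\in Z_1$, $\varphi(1)\in Z_2$, $\varphi(\infty)\in Z_3$.

\section{An eigenbasis for Grassmann manifolds}

Let $M=G$, $m=n-k$ and $Q=\C^n/S$, and assign $c_i(S)$ to $X_i$. Row
echelon form divides $G$ into $\binom nk$ complex cells, so
$\dim R=\binom nk$ and $R$ is commutative. Put
\[
 A(t)=\sum_{i=0}^kc_i(S)\,t^{k-i},\qquad
 B(t)=\sum_{j=0}^mc_j(Q)\,t^{m-j},\qquad
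 P(t)=t^n+(-1)^kq .
\]

\begin{lemma}\label{factor}
$A(t)B(t)=P(t)$ in $R[t]$.
\end{lemma}

\pf
By the Whitney formula, the cup product of $A$ and $B$ is $t^n$. Since
$c_1(G)=c_1(S^*\otimes Q)=nc_1(S^*)$, curves of degree $d$ lower degrees
by $nd$. So among the products $c_i(S)c_j(Q)$ only $c_k(S)c_m(Q)$ has a
quantum correction. This correction is the scalar $(-1)^kq\nu$, where
$\nu$ is the degree one invariant of $c_k(S^*)$, $c_m(Q)$ and a point. We
show that $\nu=1$.

A linear form with kernel $H$ is a section of $S^*$, and a vector $v$ is
a section of $Q$. Hence the three classes are represented by
\[
 Z_1=\{\Lambda\mid\Lambda\subset H\},\qquad
 Z_2=\{\Lambda\mid v\in\Lambda\},\qquad Z_3=\{\Lambda_0\}.
\]
In general position we have $v\notin H$, $v\notin\Lambda_0$ and
$\Lambda_0\not\subset H$, so the $Z_i$ are pairwise disjoint.

If $\varphi:\PP^1\to G$ has degree one, then $\varphi^*S$ is a subbundle of
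$\OO^n$ of degree $-1$. By Grothendieck's splitting theorem it is
$\OO^{k-1}\oplus\OO(-1)$. The first summand is a constant subspace $U$,
and the second traces out a line in $\PP(\C^n/U)$. Thus $\varphi$ is an
isomorphism onto a pencil $\{\Lambda\mid U\subset\Lambda\subset V\}$, with
$\dim U=k-1$ and $\dim V=k+1$. If the pencil meets all three $Z_i$, then
$U\subset\Lambda_0\cap H$ and $V\supset\Lambda_0+\C v$, and both
inclusions are equalities by dimension. Conversely, this pencil meets the
$Z_i$ exactly in the three distinct points $V\cap H$, $U+\C v$,
$\Lambda_0$. Exactly one parametrization sends $0,1,\infty$ to these
points.
\qed

Since $q\ne0$, the polynomial $P$ has $n$ distinct complex roots. The
letters $I,K$ will denote sets of $k$ of these roots. Put
\[
 A_I(t)=\prod_{\zeta\in I}(t-\zeta),\qquad B_I(t)=P(t)/A_I(t),
\]
and let $x_I\in\C^k$ be the list of coefficients of $t^{k-1},\dots,t^0$ in
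$A_I$. Finally put
\[
 b_I=\prod_{\zeta\in I}B(\zeta)\in R,\qquad
 E_I=\prod_{\zeta\in I}B_I(\zeta)\in\C\setminus\{0\}.
\]

\begin{prop}\label{basis}
The elements $e_I=b_I/E_I$ are orthogonal idempotents and form a basis of
$R$. For all $F\in\C[X_1,\dots,X_k]$,
\[
 \hat F=\sum_IF(x_I)\,e_I,\qquad\text{and}\qquad\int e_I=\frac1{E_I}.
\]
\end{prop}

\pf
By (Q1), the component of $b_I$ of degree $km=\dim G$ is the $k$-th cup
power of $c_m(Q)$, that is, the Euler class of $Q^{\oplus k}$. Independent
vectors $v_1,\dots,v_k$ define a section of this bundle that vanishes only
at their span $\Lambda_0$. The zero is transverse, because on the chart
$\operatorname{Hom}(\Lambda_0,\C^n/\Lambda_0)$ the section is
$\psi\mapsto-(\psi v_1,\dots,\psi v_k)$. Therefore $\int b_I=1$. In
particular $b_I\ne0$.

For $\zeta\in I$ we have $A(\zeta)B(\zeta)=0$ by Lemma~\ref{factor}, and
so $A(\zeta)b_I=0$. The vector-valued polynomial $(A(t)-A_I(t))\,b_I$ thus
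has $k$ distinct zeros and degree less than $k$. Hence
\begin{equation}\label{eigen}
 A(t)\,b_I=A_I(t)\,b_I .
\end{equation}
Multiplying by $B(t)$ and cancelling the monic polynomial $A_I(t)$ gives
$B(t)b_I=B_I(t)b_I$. Consequently
\[
 b_Kb_I=\prod_{\zeta\in K}B_I(\zeta)\cdot b_I=\delta_{IK}E_I\,b_I ,
\]
since any $K\ne I$ contains a root of $B_I$. So the $e_I$ are nonzero
orthogonal idempotents, and in particular linearly independent. Their
number is $\dim R$. They therefore form a basis, and their sum is $1$. By
(\ref{eigen}), $\hat Fe_I=F(x_I)e_I$; now sum over $I$.
\qed

\section{The presentation}

Write the proposed relations as $f_i=Y_{m+i}$ for $1\le i<k$ and
$f_k=Y_n+(-1)^kq$.

\begin{lemma}\label{jac}
The common zeros of $f_1,\dots,f_k$ are the points $x_I$, and
\[
 \det\Big(\frac{\partial f_i}{\partial X_j}\Big)(x_I)=(-1)^kE_I .
\]
\end{lemma}

\pf
Let $a(t)=t^k+X_1t^{k-1}+\dots+X_k$ and $y(t)=t^m+Y_1t^{m-1}+\dots+Y_m$.
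With $X_0=Y_0=1$ we have $\sum_iX_iY_{j-i}=0$ for $j>0$. Comparing
coefficients therefore gives
\begin{equation}\label{division}
\begin{split}
 P(t)&=a(t)y(t)+\sum_{i=1}^kr_i\,t^{k-i},\\
 r_i&=f_i+X_1f_{i-1}+\dots+X_{i-1}f_1 .
\end{split}
\end{equation}
This is the division of $P$ by $a$ with remainder, and $r$ is obtained from
$f$ by a unitriangular matrix. So $f$ vanishes exactly where $a$ divides
$P$, that is, at the points $x_I$. At $x_I$ we have $a=A_I$ and $y=B_I$,
and $f$ and $r$ have the same Jacobian determinant.

Differentiate the first line of (\ref{division}) with respect to $X_j$ at
$x_I$, and set $t=\zeta\in I$:
\[
 \sum_i\zeta^{k-i}\,\frac{\partial r_i}{\partial X_j}(x_I)
 =-B_I(\zeta)\,\zeta^{k-j}.
\]
Thus the rows of the invertible Vandermonde matrix
$(\zeta^{k-i})_{\zeta,i}$ are left eigenvectors of
$(\partial r_i/\partial X_j)(x_I)$, with eigenvalues $-B_I(\zeta)$. The
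product of these is $(-1)^kE_I$.
\qed

\noindent{\em Proof of Theorem~\ref{main}. }
The points $x_I$ are distinct. By Proposition~\ref{basis}, the map
$F\mapsto\hat F$ is therefore onto, and its kernel is the ideal of
polynomials vanishing at all $x_I$. By Lemma~\ref{jac}, the ideal
$(f_1,\dots,f_k)$ defines these same points, each with nonzero Jacobian and
hence reduced. So the two ideals agree.
\qed

\section{Invariants of arbitrary genus}

The Landau--Ginzburg potential $W$ (cf.\ \cite{Ge}, \cite{Va}) is the
coefficient of $z^{n+1}$ in $\log(1+X_1z+\dots+X_kz^k)$. Differentiating
the logarithm gives $\partial W/\partial X_i=Y_{n+1-i}$. Hence
$W^{[\omega]}=W+(-1)^kqX_1$ satisfies
$\partial W^{[\omega]}/\partial X_i=f_{k+1-i}$.

\begin{theorem}[Formula of Vafa and Intriligator]\label{VI}
The critical points of $W^{[\omega]}$ are the $\binom nk$ points $x_I$, and
all are non-degenerate. For every $g\ge0$ and every
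$F\in\C[X_1,\dots,X_k]$,
\begin{align*}
 \langle F\rangle_g&=\sum_IE_I^{\,g-1}F(x_I)\\
 &=(-1)^{(g-1)k(k+1)/2}\sum_I
 \det\Big(\frac{\partial^2W^{[\omega]}}{\partial X_i\partial X_j}(x_I)
 \Big)^{g-1}F(x_I).
\end{align*}
\end{theorem}

\pf
By Proposition~\ref{basis}, the basis dual to $(e_I)$ is $(E_Ie_I)$. So
$h=\sum_IE_Ie_I$, and (\ref{glue}) becomes
\[
 \langle F\rangle_g=\sum_IF(x_I)E_I^{\,g}\int e_I
 =\sum_IE_I^{\,g-1}F(x_I).
\]
The gradient of $W^{[\omega]}$ is $(f_k,\dots,f_1)$. By Lemma~\ref{jac} it
vanishes exactly at the $x_I$, where the Hessian determinant is
$(-1)^{k(k-1)/2}(-1)^kE_I\ne0$.
\qed

\begin{rem}\label{sign}\rm
Theorem~4.6 of the 1994 preprint of \cite{ST} has the prefactor
$(-1)^{n+k(k-1)/2}$ in every genus. It must be replaced by the one above.
Indeed, by (Q2) the number $\langle1\rangle_1$ is the Euler
characteristic, whereas that prefactor gives $-3$ for
${\rm G}(1,3)=\PP^2$. The form of the formula with $E_I$ is known; see
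\cite{CMP}. The identification of $E_I$ with the Hessian up to sign goes
back to Bertram \cite{Be}.
\end{rem}

\section{Fano manifolds}

Let $M$ again be as in Chapter~1. Write
$H^*(M,\C)=\mathcal P/(f_1^0,\dots,f_l^0)$, where $\mathcal P$ is free
supercommutative on generators $X_1,\dots,X_k$ of positive degree and the
$f_i^0$ are homogeneous. Choose homogeneous $p_1,\dots,p_\mu\in\mathcal P$
representing a basis of $H^*(M,\C)$, with $p_\mu$ representing the class of
a point. We first recall \cite[Theorem~2.2]{ST}. The proof is a condensed
form of the original one.

\begin{prop}\label{lift}
There are $f_i=f_i^0+(\text{terms of lower degree})$ with $\hat f_i=0$. For
any such choice, $R\simeq\mathcal P/(f_1,\dots,f_l)$.
\end{prop}

\pf
By (Q1), the $\hat p_\nu$ with $\deg p_\nu<d$ form a basis of the classes of
degree less than $d$, for every $d$. The quantum value of $f_i^0$ has degree
less than $\deg f_i^0$, so subtracting a combination of $p_\nu$ of lower
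degree gives $f_i$. Every homogeneous $F$ is a linear combination of the
$p_\nu$ plus $\sum_iF_if_i^0$, with all terms of degree $\deg F$. Replacing
$f_i^0$ by $f_i$ changes this only in lower degree. By induction the
$p_\nu$ span $\mathcal P/(f_1,\dots,f_l)$, and they map to a basis of $R$.
\qed

Now suppose that all generators are even and that $l=k$. Put
$J=\det(\partial f_i/\partial X_j)$. The total residue of $F$ with respect
to $f=(f_1,\dots,f_k)$ is
\[
 \Res_f(F)=\lim_{u\to0}\ \sum_{f(x)=u}\frac{F(x)}{J(x)},
\]
where $u$ runs through regular values of $f$; the proof below shows that
the limit exists. The role of $b_I$ is now played by the Bezoutian, a
classical tool for complete intersections \cite{SS}. Abrams \cite{Ab} used
results of \cite{SS} to compare $h$ with $J$.

\begin{theorem}\label{ci}
We have $\Res_f(p_\mu)\ne0$. With $\kappa=1/\Res_f(p_\mu)$,
\[
 \langle F\rangle_g=\kappa^{1-g}\Res_f(J^gF)
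 \qquad\text{for all }F\in\mathcal P,\ g\ge0 .
\]
\end{theorem}

\pf
The $f_i^0$ are a homogeneous system of parameters of the polynomial ring
$\mathcal P$. So they are algebraically independent, and $\mathcal P$ is a
free $\C[f_1^0,\dots,f_k^0]$-module with basis $(p_\nu)$ \cite[\S3]{St}.
Comparing Hilbert series gives $N=\sum\deg f_i^0-\sum\deg X_j$. Comparing
leading terms shows that the products $p_\nu f_1^{s_1}\cdots f_k^{s_k}$ form
a $\C$-basis of $\mathcal P$ compatible with the filtration by degree.
Hence the $p_\nu$ are a basis of
$R_u=\mathcal P/(f_1-u_1,\dots,f_k-u_k)$ for every $u\in\C^k$.

Let $\ell_u(F)$ be the coefficient of $p_\mu$ in the image of $F$ in $R_u$.
It is a polynomial in $u$, and $\ell_0(F)=\int\hat F$. If $\deg F\le N$,
then $\ell_u(F)$ is independent of $u$ and depends only on the part of $F$
of degree $N$.

For $x\in\C^k$ and $u=f(x)$, write $f_i-u_i=\sum_ja_{ij}(X_j-x_j)$ with
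\[
 a_{ij}=\frac{f_i(x_1,\dots,x_{j-1},X_j,\dots,X_k)
 -f_i(x_1,\dots,x_j,X_{j+1},\dots,X_k)}{X_j-x_j},
\]
and put $b_x=\det(a_{ij})$. This polynomial has degree at most $N$, and
its part of degree $N$ does not involve $x$. So $\ell_u(b_x)$ is a constant
$\gamma$. Moreover $b_x(x)=J(x)$, and Cramer's rule gives
$(X_j-x_j)b_x=0$ in $R_u$. Thus $b_x$ vanishes at the other points of
$f^{-1}(u)$.

If $u$ is a regular value, then $R_u$ is the ring of functions on
$f^{-1}(u)$. In this ring $F=\sum_xF(x)b_x/J(x)$, whence
\begin{equation}\label{ell}
 \ell_u(F)=\gamma\sum_{f(x)=u}\frac{F(x)}{J(x)} .
\end{equation}
Taking $F=p_\mu$ shows that $\gamma\ne0$ and $\gamma=\kappa$. Letting
$u\to0$ gives $\int\hat F=\kappa\Res_f(F)$.

By (\ref{ell}), the trace of multiplication by $F$ on $R_u$ is
$\ell_u(FJ)/\kappa$ for regular $u$. Both sides are polynomials in $u$, so
this also holds on $R_0=R$. Computed in dual bases, the same trace is
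$\sum_i\int\hat F\alpha_i\alpha^i=\int\hat Fh$. Poincar\'e duality now gives
$h=\hat J/\kappa$, and (\ref{glue}) completes the proof.
\qed

\begin{rem}\label{const}\rm
Theorem~4.5 of the 1994 preprint of \cite{ST} has $\kappa$ in place of
$\kappa^{1-g}$. The two agree when the relations are scaled so that
$\kappa=1$. In general the exponent is needed: replacing $f_1$ by $sf_1$
leaves $\langle F\rangle_g$ unchanged but multiplies
$\kappa\Res_f(J^gF)$ by $s^g$.
\end{rem}

\end{document}
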